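\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\om}{\omega}
\newcommand{\su}{\subset}
\newcommand{\ol}{\overline}

\title{A short proof of the consistent reflection\\ of non-meagreness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elekes and Stepr\=ans proved that, consistently with $ZFC$, every non-meagre
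subset of the group $\prod_{m}\ZZ_{m+3}$ has a translate that is relatively
non-meagre in the Erd\H os--Kakutani Cantor set. We give a short proof. We force
with the Borel sets that are positive for a $\sigma$-ideal generated by closed
sets, and a single lemma yields properness, preservation of non-meagreness and
reflection. The argument also works on the real line, which answers a question
of theirs. We include a short proof of their other main theorem as well: in
$ZFC$ there is a non-null set of reals whose translates are all null for one
Borel probability measure.
\end{abstract}

\section{Introduction}

\subsection{Haar null sets and a problem of Fremlin}

Following Christensen \cite{Ch}, a subset of an abelian Polish group is
\emph{Haar null} if it lies in a Borel set whose translates are all null for
some Borel probability measure. In $\RR$ these are just the Lebesgue null sets.
Fremlin asked in his Problem FC whether this stays true when the Borel hull is
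dropped. Elekes and Stepr\=ans showed that it does not. We write $\lambda$ for
Lebesgue measure and use the same symbol for a measure and its outer measure.

\begin{theorem}[First Main Theorem of \cite{ES}]\label{t:first}
There are a set $X\su\RR$ with $\lambda(X)>0$ and a Borel probability measure
$\mu$ on $\RR$ such that $\mu(X+t)=0$ for all $t\in\RR$.
\end{theorem}

The original proof is based on packing dimension. Elekes and Vidny\'anszky
\cite{EV} extended the theorem to uncountable abelian Polish groups. In the
locally compact case they use a Borel subgroup of uncountable index and a
perfect partial transversal for it. Section \ref{s:neg} contains an explicit
variant of their argument, which needs only digit expansions and the fact that
two conull sets meet.

\subsection{Reflection of non-meagreness}

Most of \cite{ES} is devoted to a theorem in the opposite direction for Baire
category, and this is our main concern. Let
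\[
\RR'=\prod_{m\in\om}\ZZ_{m+3},\qquad
C_{EK}=\prod_{m\in\om}\bigl(\ZZ_{m+3}\setminus\{m+2\}\bigr).
\]

\begin{theorem}[Second Main Theorem of \cite{ES}]\label{t:second}
It is consistent with $ZFC$ that for each non-meagre $X\su\RR'$ there is
$t\in\RR'$ for which $(X+t)\cap C_{EK}$ is non-meagre in $C_{EK}$.
\end{theorem}

Earlier, Bartoszy\'nski \cite{Ba} and Burke and Miller \cite{BM} had shown it
consistent that every non-meagre set of reals is non-meagre in \emph{some}
nowhere dense Cantor set; see also Ciesielski and Shelah \cite{CS}. Elekes and
P\'alfy \cite[Section 8]{EP} have recently strengthened this, adapting a proof
of Szl\'adek. These results do not confine the Cantor set to the translates of a
fixed one, and the only proof of Theorem \ref{t:second} known to us is the
original one.

That proof uses a tree forcing defined in terms of slaloms. One fusion argument
shows that the forcing is Cohen-preserving. Two further tree constructions show
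that a certain set of reals defined from the forcing relation is analytic, and
another fusion shows that this set is non-meagre. In Section \ref{s:pos} we
change the forcing and replace all of these steps by one lemma, in which the
required condition is given by a formula.

The outer frame of our proof, a countable support iteration of Cohen-preserving
forcings, is that of \cite{Ba} and \cite{ES}, and we quote the same standard
iteration theorems. The single step builds on Zapletal's proof that a
$\sigma$-ideal generated by closed sets gives a proper forcing; he also proved
that such forcings preserve Baire category (\cite{Za1},
\cite[Section 4.1]{Za2}). What we add is the choice of the ideal, and a second
coordinate in his construction that keeps track of the translate. We do not
assume his theorems. Our ``boxes'' do the job of the fat sets of \cite{ES}, and
rest on the same observation: a translate of $C_{EK}$ forbids just one value of
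each digit (compare \cite{EK,ES04}).

The last problem of \cite{ES} asks whether $\RR'$ can be replaced by $\RR$. In
Section \ref{s:line} we show that the new proof gives this too, for the original
set of Erd\H os and Kakutani \cite{EK},
\[
C_0=\Bigl\{\sum_{n\ge2}\frac{d_n}{n!}: d_n\in\{0,\dots,n-2\}\Bigr\}.
\]

\begin{theorem}\label{t:line}
It is consistent with $ZFC$ that for each non-meagre $X\su\RR$ there is
$t\in\RR$ for which $(X+t)\cap C_0$ is non-meagre in $C_0$.
\end{theorem}

\section{The negative result: a non-null set with null translates}
\label{s:neg}

\begin{proof}[Proof of Theorem \ref{t:first}]
Put
\[
K=\Bigl\{\sum_{n\ge1}\varepsilon_n100^{-n}:\varepsilon_n\in\{0,1\}\Bigr\},
\qquad H=(K-K)+(K-K).
\]
A translate of $H$ contains at most one point of $10K=\{10y:y\in K\}$. Otherwise
$\sum_n(10\delta_n-a_n)100^{-n}=0$ for some integers $|a_n|\le4$ and
$|\delta_n|\le1$, with the $\delta_n$ not all zero. This is impossible, as the
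first non-zero term outweighs the rest. Hence fewer than $\cc$ translates of $H$
cannot cover $\RR$.

List the null Borel sets as $Z_\alpha$ $(\alpha<\cc)$, and recursively choose
\[
x_\alpha\notin Z_\alpha\cup\bigl(T_\alpha+(K-K)\bigr),\quad\text{where }
T_\alpha=\{x_\beta:\beta<\alpha\}.
\]
If there were no such point, then $A=T_\alpha+(K-K)$ would be conull and would
therefore meet each of its translates. This would give
$\RR=A-A=(T_\alpha-T_\alpha)+H$, which we have just excluded.

The set $X=\{x_\alpha:\alpha<\cc\}$ lies in no $Z_\alpha$, so $\lambda(X)>0$. No
two distinct points of $X$ differ by an element of $K-K$, so
$|(X+t)\cap K|\le1$ for all $t$. Take for $\mu$ the coin-tossing measure on $K$.
\end{proof}

\section{The positive result}\label{s:pos}

Write $G=\RR'$ and $C=C_{EK}$. The \emph{basic open sets} are those obtained by
fixing a finite, possibly empty, initial segment of the coordinates. From now on
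$K$ stands for either $G$ or $C$. A \emph{portion} of $K$ is a non-empty set
$\ol{K\cap U}$ with $U$ basic open. (The closure will matter only in Section
\ref{s:line}.) There are countably many portions, $K$ is one of them, and if an
open set meets a portion then their intersection contains a portion.

\subsection{Boxes and the forcing poset}

\begin{definition}
A \emph{box} is a product $B=\prod_mB_m$, where
$\emptyset\ne B_m\su\ZZ_{m+3}$ and $|B_m|\to\infty$.
\end{definition}

All the combinatorics of the proof is in the next lemma.

\begin{lemma}\label{l:box}
Let $B$ be a box.
\begin{enumerate}[(a)]
\item If an open set $U$ meets $B$, then $B\cap U$ contains a box.
\item If $V$ is a portion of $K$, then
$\{x\in G: B\cap(V-x)\text{ contains a box}\}$ is open and non-empty.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix sufficiently many coordinates of a point of $B\cap U$. For (b),
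write $V=\prod_mV_m$, and take $k$ such that for $m\ge k$ the set $V_m$ omits at
most one element of $\ZZ_{m+3}$ and $|B_m|\ge2$. Then for every $x$,
\[
|B_m\cap(V_m-x(m))|\ge|B_m|-1\ge1\qquad(m\ge k).
\]
So $B\cap(V-x)$ is a box whenever it is non-empty. This happens exactly when
$x\in V-B$, and it depends only on the first $k$ coordinates of $x$.
\end{proof}

\begin{definition}
A set is \emph{thin} if it is closed and contains no box. Let $\iI$ be the
$\sigma$-ideal generated by the thin sets. Let $\PP$ consist of the Borel
subsets of $G$ that are not in $\iI$, ordered by inclusion.
\end{definition}

By Lemma \ref{l:box}(a), a thin set is relatively nowhere dense in every box. By
the Baire category theorem no box is in $\iI$, so $G\in\PP$. Since $\iI$ is a
$\sigma$-ideal, we have:
\begin{equation}\label{e:cover}
\begin{gathered}
\text{if $p\in\PP$ is covered by countably many Borel sets $A_i$,}\\
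\text{then $p\cap A_i\in\PP$ for some $i$.}
\end{gathered}
\end{equation}
In particular, conditions of arbitrarily small diameter are dense. By
compactness, the closures of the members of the generic filter $\dot\Gamma$ have
exactly one common point in the extension. We call it $\dot t$. Thus
$p\Vdash\dot t\in F$ whenever $F\supset p$ is closed. As usual, open and closed
sets are reinterpreted in extensions.

For $p\in\PP$ let
\[
p^*=\{t\in G: p\cap U\notin\iI\text{ for every open }U\ni t\}.
\]
This is a closed subset of $\ol p$, and $p\setminus p^*\in\iI$ because $G$ has a
countable base. Hence \emph{$p^*$ contains a box}. If an open set $U$ meets
$p^*$, then $p\cap U\in\PP$ and $p^*\cap U\su(p\cap U)^*$.

\subsection{The Main Lemma}

We want to force $x+\dot t$ into prescribed portions of $K$, for a point $x$ of
the ground model. The following sets record for which $x$ there is room to do
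so.

\begin{definition}
Let $\QQ_K$ be the set of pairs $(p,V)$, where $p\in\PP$ and $V$ is a portion of
$K$, ordered by inclusion in both coordinates. Put
\[
O(p,V)=\{x\in G: p^*\cap(V-x)\text{ contains a box}\}.
\]
\end{definition}

Applying Lemma \ref{l:box}(b) to the boxes in $p^*$, we see that $O(p,V)$ is
\emph{open and non-empty}. It decreases with $(p,V)$, it is contained in
$V-p^*$, and $O(p,G)=G$.

\begin{lemma}\label{l:step}
Let $(p,V)\in\QQ_K$.
\begin{enumerate}[(a)]
\item If $x\in O(p,V)$ and $F$ is thin, then there is a basic open set $U$
disjoint from $F$ such that $p\cap U\in\PP$ and $x\in O(p\cap U,V)$.
\item If $E\su\QQ_K$ is dense, then
$\bigcup\{O(r,W):(r,W)\in E,\ (r,W)\le(p,V)\}$ is dense in $O(p,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a box $B\su p^*\cap(V-x)$. Since $B\not\su F$, some basic open $U$
meets $B$ and misses $F$. Then $B\cap U$ contains a box and lies in
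$(p\cap U)^*\cap(V-x)$.

(b) A non-empty open set $N\su O(p,V)$ contains a point $c-t$ with $c\in V$ and
$t\in p^*$. By continuity there are an open $U\ni t$ and a portion $V'\su V$
with $V'-\ol U\su N$. Take $(r,W)\in E$ below $(p\cap U,V')$. Then
$\emptyset\ne O(r,W)\su W-r^*\su N$.
\end{proof}

Below, $M$ is a countable elementary submodel of a sufficiently large
$H(\theta)$, containing the poset under discussion. A point is \emph{Cohen over
$M$ in $K$} if it lies in every dense open subset of $K$ that belongs to $M$. We
omit ``in $K$'' when $K=G$. A condition $q$ is \emph{$M$-generic} if it forces
that $\dot\Gamma$ meets $D\cap M$ for every dense set of conditions $D\in M$.

\begin{lemma}[Main Lemma]\label{l:main}
Let $p\in\PP\cap M$, and let $x\in O(p,K)$ be Cohen over $M$. Then there is an
$M$-generic $q\le p$ forcing that $x+\dot t$ is Cohen over $M[\dot\Gamma]$ in
$K$.
\end{lemma}

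\begin{proof}
Let $E_0,E_1,\dots$ be the dense subsets of $\QQ_K$ that belong to $M$, and
consider the Borel set
\[
q=p\cap\bigcap_{n\in\om}\ \bigcup_{(r,W)\in E_n\cap M}\bigl(r\cap(W-x)\bigr).
\]
Suppose for the moment that $q\notin\iI$. By \eqref{e:cover}, $q$ forces that
for every $n$ one of the sets in the $n$th union belongs to $\dot\Gamma$. Hence
\[
q\Vdash\forall n\ \exists(r,W)\in E_n\cap M\ \
(r\in\dot\Gamma\text{ and }x+\dot t\in W).
\]
If $D\in M$ is dense in $\PP$, then $\{(r,W):r\in D\}$ is one of the $E_n$, so
$q$ is $M$-generic. If $\dot U\in M$ is a name for a dense open subset of $K$,
then $\{(r,W):r\Vdash W\su\dot U\}$ is one of the $E_n$, so
$q\Vdash x+\dot t\in\dot U$. Thus $q$ is as required.

It remains to prove that $q\notin\iI$. Given thin sets $F_0,F_1,\dots$, we find
a point of $q$ outside all of them. Starting from $(p_0,V_0)=(p,K)$, we choose a
decreasing sequence of pairs $(p_n,V_n)\in\QQ_K\cap M$ such that
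\[
x\in O(p_n,V_n),\qquad p_{n+1}\cap F_n=\emptyset,\qquad
(p_{n+1},V_{n+1})\in E_n.
\]
Given $(p_n,V_n)$, Lemma \ref{l:step}(a) provides a basic open $U$ missing $F_n$
with $x\in O(p_n\cap U,V_n)$. The pair $(p_n\cap U,V_n)$ is in $M$, although
$F_n$ need not be. As $x$ is Cohen over $M$, Lemma \ref{l:step}(b) shows that
$O(r,W)$ contains a basic neighbourhood of $x$ for some $(r,W)\in E_n$ below this
pair. That neighbourhood is in $M$, so by elementarity we may take $(r,W)\in M$.
Let this be $(p_{n+1},V_{n+1})$.

The compact sets $\ol{p_n}\cap(V_n-x)$ are non-empty and decreasing, so they
have a common point $t$. It suffices to show that $t\in p_n$ for all $n$, since
then $t\in q\setminus\bigcup_nF_n$.

We check that $t$ lies in every Borel set $A\in M$ that contains some $p_n$. We
use induction on the rank of $A$ in the hierarchy generated from the closed sets
by countable unions and intersections. For closed $A$ the claim is clear.
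Otherwise $A$ is the intersection or the union of a sequence
$(A_i)_{i\in\om}\in M$ of sets of lower rank. In the first case, apply the
inductive hypothesis to every $A_i$. In the second case,
\[
\{(r,W): r\cap A=\emptyset\text{ or }r\su A_i\text{ for some }i\}
\]
is dense by \eqref{e:cover}, so it is some $E_k$. Since $p_{k+1}$ meets $A$, it
lies in some $A_i$, and the inductive hypothesis gives $t\in A_i\su A$.
\end{proof}

\subsection{Preservation and reflection of non-meagreness}

A poset is \emph{Cohen-preserving} if for every $M$, every condition $p\in M$
and every $x$ Cohen over $M$, some $M$-generic $q\le p$ forces $x$ to be Cohen
over $M[\dot\Gamma]$. Any two perfect Polish spaces have homeomorphic dense
$G_\delta$ subsets, so it does not matter from which of them $x$ is taken. The
two cases of the Main Lemma give the two properties of $\PP$ that we need.

\begin{corollary}\label{c:pres}
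$\PP$ is Cohen-preserving.
\end{corollary}

\begin{proof}
Apply Lemma \ref{l:main} with $K=G$. We have $O(p,G)=G$, and translation by
$\dot t$ is a homeomorphism of $G$ belonging to $M[\dot\Gamma]$.
\end{proof}

\begin{corollary}\label{c:refl}
If $X\su G$ is non-meagre, then $\PP$ forces that some translate of $X$ meets
$C$ in a set that is non-meagre in $C$.
\end{corollary}

\begin{proof}
Let $Y=X+S$, where $S\su G$ is countable and dense. Then $Y$ is non-meagre in
every non-empty open set. As $Y$ is a countable union of translates of $X$, it
is enough to show that $(Y+\dot t)\cap C$ is forced to be non-meagre in $C$.

Otherwise some $p$ forces that $Y+\dot t$ misses $\bigcap_n\dot U_n$, where the
$\dot U_n$ are names for dense open subsets of $C$. Take $M$ containing $p$ and
these names. The points that are Cohen over $M$ form a comeagre set, so there is
one, say $x$, in $Y\cap O(p,C)$. Lemma \ref{l:main} with $K=C$ gives $q\le p$
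forcing $x+\dot t\in\bigcap_n\dot U_n$, a contradiction.
\end{proof}

\subsection{Completing the proof}

The rest is routine. We quote the following preservation theorem; see
\cite[Section 6.3]{BJ} or \cite[Lemma 2.4 and Theorem 5.2]{KS}.

\begin{theorem}\label{t:iter}
A Cohen-preserving poset is proper, and it keeps every non-meagre subset of a
perfect Polish space non-meagre. A countable support iteration of
Cohen-preserving posets is Cohen-preserving.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:second}]
Over a model of the Continuum Hypothesis, let $(\PP_\alpha)_{\alpha\le\om_2}$ be
the countable support iteration of $\PP$, and let $\VV_\alpha$ be the
corresponding extensions. Each iterand is proper and of size $\cc$, so the usual
facts about such iterations apply \cite{Ab,BJ}:
\begin{itemize}
\item $\PP_{\om_2}$ is $\aleph_2$-cc, and the Continuum Hypothesis holds in
$\VV_\alpha$ for $\alpha<\om_2$;
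\item no new reals appear at stages of uncountable cofinality;
\item $\VV_{\om_2}$ is an extension of each $\VV_\alpha$ by a countable support
iteration of $\PP$.
\end{itemize}

Let $\dot X$ be a name for a non-meagre set $X\su G$ in $\VV_{\om_2}$. We first
find $\alpha<\om_2$ such that $X\cap\VV_\alpha$ belongs to $\VV_\alpha$ and is
non-meagre there. For each $\beta<\om_2$ fix names $\dot y_{\beta\xi}$ and
$\dot N_{\beta\xi}$ $(\xi<\om_1)$ listing, over $\PP_\beta$, the points of $G$
and the meagre $F_\sigma$ sets of $\VV_\beta$. By the $\aleph_2$-cc there is
$f(\beta)<\om_2$ such that for every $\xi<\om_1$:
\begin{itemize}
\item $\PP_{f(\beta)}$ contains a maximal antichain of $\PP_{\om_2}$ whose
members decide whether $\dot y_{\beta\xi}\in\dot X$;
\item it is forced that $\dot X\setminus\dot N_{\beta\xi}$ has a point in
$\VV_{f(\beta)}$.
\end{itemize}
Let $\alpha<\om_2$ have cofinality $\om_1$ and be closed under $f$. Every real
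of $\VV_\alpha$ appears at an earlier stage. So $X'=X\cap\VV_\alpha$ belongs to
$\VV_\alpha$ by the first property, and is non-meagre there by the second.

By Corollary \ref{c:refl}, in $\VV_{\alpha+1}$ there is $t$ such that
$(X'+t)\cap C$ is non-meagre in $C$. By Corollary \ref{c:pres} and Theorem
\ref{t:iter}, this set is still non-meagre in $C$ in $\VV_{\om_2}$. Hence so is
the larger set $(X+t)\cap C$.
\end{proof}

\section{The positive result on the real line}\label{s:line}

Apart from the proof of Lemma \ref{l:box}, Section \ref{s:pos} used only the
following: $G$ is a perfect compact metrizable abelian group, $C\su G$ is a
Cantor set, the basic open sets form a countable base that includes $G$, and the
boxes form a non-empty family of non-empty compact sets. So to transfer the
result to another such group we need only define boxes and verify that lemma.

\begin{proof}[Proof of Theorem \ref{t:line}]
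Let $G=\TT=\RR/\ZZ$, and regard $C=C_0\su[0,1/2)$ as a subset of $\TT$. It is
enough to prove the theorem in $\TT$. Indeed, a non-meagre $X\su\RR$ has
non-meagre image in $\TT$, and $X+\ZZ+t$ is a countable union of translates
of $X$.

The basic open sets are $\TT$ and the open arcs with rational endpoints. For
$y\in\TT$ and $n\ge2$ let $d_n(y)\in\{0,\dots,n-1\}$ be the residue of
$\lfloor n!\,y\rfloor$ modulo $n$. Then $y=\sum_nd_n(y)/n!$, and $y\in C$ if and
only if $d_n(y)\ne n-1$ for all $n$. Moreover,
\begin{equation}\label{e:carry}
d_n(x+t)-d_n(x)-d_n(t)\equiv0\text{ or }1\pmod n.
\end{equation}
A box is now a set $B=\{y:\forall n\ d_n(y)\in B_n\}$, where
$\emptyset\ne B_n\su\{0,\dots,n-1\}$, $|B_n|\to\infty$, and $n-1\notin B_n$ for
all large $n$. It is homeomorphic to $\prod_nB_n$ via the digits, so it is a
Cantor set and Lemma \ref{l:box}(a) holds as before.

For (b), let $V=\ol{K\cap U}$ with $U$ basic open, and let $O$ be the set of
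those $x$ for which $B\cap(V-x)$ contains a box. Note that $V\setminus U$ is
finite. If $K=\TT$, this and (a) give $O=U-B$, which is open and non-empty.

Now let $K=C$. Call $c$ \emph{central} if $2\le d_n(c)\le n-4$ for all large
$n$. We claim that \emph{if $t\in B$ and $c=x+t$ is a central point of
$C\cap U$, then $x$ is an interior point of $O$.} Choose $n$ so large that
$2\le d_n(c)\le n-4$, that the $2/n!$-neighbourhood of $c$ lies in $U$, and that
$|B_j|\ge3$ for $j>n$. Given $x'$ at distance less than $1/n!$ from $x$, let
$B'$ be the box of those $t'\in B$ that satisfy
\[
d_j(t')=d_j(t)\quad(j\le n),\qquad
d_j(x')+d_j(t')\not\equiv-1,-2\pmod j\quad(j>n).
\]
For $t'\in B'$ the point $c'=x'+t'$ is at distance less than $2/n!$ from $c$.
Hence $c'\in U$, $d_j(c')=d_j(c)$ for $j<n$, and $d_n(c')\le n-2$. For $j>n$ we
have $d_j(c')\ne j-1$ by \eqref{e:carry}. So $c'\in C\cap U$. Thus
$B'\su B\cap(V-x')$, and the claim follows.

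The central points of $C$ are dense in $C$, so the claim shows that
$O\ne\emptyset$. Finally, let $x\in O$. By \eqref{e:carry}, we can ensure
$2\le d_n(x+t)\le n-4$ by avoiding at most six values of $d_n(t)$. Therefore a
box inside $B\cap(V-x)$ has infinitely many points $t$ for which $x+t$ is
central. For one of them $x+t\in C\cap U$, and by the claim $x$ is interior to
$O$. Hence $O$ is open.
\end{proof}

\section{Open problems}

Two comeagre sets always meet, so the recursion in Section \ref{s:neg} can also
be run with the meagre Borel sets in place of the null ones. It then produces,
in $ZFC$, a non-meagre set each translate of which meets the Cantor set of that
section in at most one point. Theorem \ref{t:line} therefore depends on the
choice of the Cantor set.

\begin{problem}
For which Cantor sets in place of $C_0$ is the statement of Theorem
\ref{t:line} consistent?
\end{problem}

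Our argument does not settle the measure analogue raised in \cite{ES}.

\begin{problem}[Elekes--Stepr\=ans]
Can there consistently be an atomless singular Borel probability measure on
$\RR$ that gives positive outer measure to some translate of each set that is
not Lebesgue null?
\end{problem}

\end{document}
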